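\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathcal E}
\newcommand{\M}{\mathcal M}
\newcommand{\Mean}{\mathbf M}
\newcommand{\N}{\mathcal N}
\newcommand{\st}[1]{\|#1\|_{\mathrm{st}}}
\newcommand{\eps}{\varepsilon}

\title{THE SECOND TERM IN THE\\ MACROSCOPIC SPECTRUM OF TORI}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the universal cover of a Riemannian torus, the eigenvalues of a ball of radius $\rho$ converge once they are multiplied by $\rho^2$. This paper is about the error. We bound it for the Dirichlet and Neumann problems, in the Dirichlet case sharply in both the radius and the index. We then obtain the next term for the Dirichlet problem, with no assumption on the metric. Its coefficient is a constant in dimension two. In higher dimensions it is almost periodic in the mean, and it can oscillate. For the first eigenvalue its average is never negative, and on a two-torus it vanishes only for flat metrics.
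\end{abstract}

{\small\noindent\emph{Key-words:} Spectrum of the Laplacian, tori, stable norm, homogenisation, almost periodicity.\\
\emph{Classification:} 58J50, 53C24, 35B27.}

\section{Introduction and claims}

A smooth metric $g$ on the torus $\T^n$, $n\ge2$, gives a periodic distance $d$ on $\R^n$. Fix a centre $x$ and let $B(\rho)$ be the open ball of radius $\rho$. Write $\lambda_1(\rho)\le\lambda_2(\rho)\le\cdots$ for its Dirichlet eigenvalues and $0=\nu_0(\rho)\le\nu_1(\rho)\le\cdots$ for its Neumann eigenvalues, defined by min-max on $H^1_0$ and on $H^1$.

Two translation invariant objects govern large balls. Their shape is that of the open unit ball $K$ of the stable norm $\st{\cdot}$, for D.~Burago \cite{Bur} proved that
\begin{equation}\label{burago}
\bigl|d(y,y')-\st{y-y'}\bigr|\le C .
\end{equation}
Their Laplacian behaves like the Laplacian $\Delta_\infty$ of the Albanese metric, which is Euclidean. C.~Vernicos \cite{Ver04} showed that $\rho^2\lambda_k(\rho)$ and $\rho^2\nu_k(\rho)$ tend to the eigenvalues $\lambda_k^\infty$ and $\nu_k^\infty$ of $\Delta_\infty$ on $K$. He also showed that $\lambda_1^\infty$ is largest exactly for flat tori. Nilmanifolds are treated in \cite{Ver05}. These theorems give no speed of convergence, and our first claim supplies one.

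\begin{theorem}\label{rate}
There is a constant $C$, depending only on $g$, such that for every centre and every $k\ge1$
\begin{itemize}
\item[(a)] $\displaystyle\bigl|\rho^2\lambda_k(\rho)-\lambda_k^\infty\bigr|\le C\Bigl(\frac{\lambda_k^\infty}{\rho}+\frac{(\lambda_k^\infty)^2}{\rho^2}\Bigr)$ for all $\rho\ge1$;
\item[(b)] $\displaystyle\bigl|\rho^2\nu_k(\rho)-\nu_k^\infty\bigr|\le C\,\frac{(\nu_k^\infty)^{3/2}}{\rho}$ as soon as $\rho^2\ge C\nu_k^\infty$.
\end{itemize}
\end{theorem}

The proof occupies section \ref{s:rate}, and section \ref{s:sharp} shows that both terms in (a) are needed. The closest earlier estimate is the bound $C\eps\lambda^{3/2}$ of C.~Kenig, F.~Lin and Z.~Shen \cite{KLS}, for the Dirichlet eigenvalues of an $\eps$-periodic operator on a fixed convex domain. In view of \eqref{burago} and domain monotonicity, the order $1/\rho$ for a fixed Dirichlet eigenvalue should therefore be regarded as essentially known. What (a) adds is that $\eps\lambda^{3/2}$ becomes $\eps\lambda+\eps^2\lambda^2$, which is smaller throughout the range $1\ll\lambda\ll\eps^{-2}$. For (b) there is no monotonicity, and the rough boundary of the ball has to be dealt with.

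It is then natural to ask for the next term, that is for the behaviour of the bounded function
$$R_k(\rho)=\rho\bigl(\rho^2\lambda_k(\rho)-\lambda_k^\infty\bigr).$$
On a fixed domain this question goes back to F.~Santosa, S.~Moskow and M.~Vogelius \cite{SV,MV}, who found that the limit can fail to exist on rational polygons. C.~Prange \cite{Pra} and J.~Zhuge \cite{Zhu} obtained a limit on smooth strictly convex domains, and \cite{Pra} also covers Diophantine polygons. These results do not apply here. Nothing beyond convexity and symmetry can be assumed about $K$. Above all, the sphere differs from $\rho\,\partial K$ by the error in \eqref{burago}, which contributes to $R_k$ at leading order. Our main result is the following.

\begin{theorem}\label{second}
Let $(\T^n,g)$ be a Riemannian torus, with any centre, and let $k\ge1$.
\begin{itemize}
\item[(a)] $R_k$ is almost periodic in the sense of Besicovitch: for every $\eps>0$ there is a trigonometric polynomial $P$, with real frequencies, such that
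$$\limsup_{Y\to\infty}\frac1Y\int_1^Y|R_k-P|^2\,d\rho\le\eps .$$
In particular $R_k$ has a mean value $\Mean(R_k)$.
\item[(b)] If $n=2$ then $R_k$ converges, so that
$\lambda_k(\rho)=\lambda_k^\infty\rho^{-2}+\Mean(R_k)\rho^{-3}+o(\rho^{-3})$.
\item[(c)] For every $n\ge3$ there are a metric and a centre for which $R_1$ has no limit, even after a set of radii of density zero is discarded.
\end{itemize}
\end{theorem}

This is proved in section \ref{s:second}. In section \ref{s:sign} we show that the second coefficient, like the first, obeys an inequality which detects flat tori.

\begin{theorem}\label{sign}
For every Riemannian torus and every centre,
\begin{itemize}
\item[(a)] $\Mean(R_1)\ge0$;
\item[(b)] if the stable norm is strictly convex, as it always is for $n=2$, equality holds if and only if the torus is flat.
\end{itemize}
\end{theorem}

So $1/\rho$ is the exact speed of convergence of $\rho^2\lambda_1(\rho)$ on every non-flat two-torus. Both theorems rest on a refinement of \eqref{burago}, proved in section \ref{s:stable}.

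\begin{theorem}\label{distance}
For all $\theta\in\partial K$ and $w\in\R^n$, the function $t\mapsto d(x,x+t\theta+w)-t$, $t\ge0$, is the sum of a Bohr almost periodic function and of a function tending to zero.
\end{theorem}

Three points are left open. For $n\ge3$ we describe $R_k$ only in the mean. We do not know whether strict convexity is needed in Theorem \ref{sign}(b). For the Neumann problem we prove neither sharpness nor a second term.

\section{Stable norm and almost periodicity}\label{s:stable}

After fixing the notation and recalling what we need about almost periodic functions, we study the distance along a ray.

\subsection{The harmonic map and the stable norm}

Write $\T^n=\R^n/\Gamma$, put the centre $x$ at the origin, and let $D$ be a fundamental parallelepiped centred there. We normalise the Riemannian measure $dm=J\,dy$ by $m(D)=|D|$, and set $\M(h)=|D|^{-1}\int_Dh\,dm$ for periodic $h$. The Laplacian $\Delta$ of $g$ is nonnegative, and $\E_O(f,h)=\int_O\langle df,dh\rangle\,dm$, $\E_O(f)=\E_O(f,f)$. We omit $O$ when it is $\R^n$. The length $|df|$ is that of $g$, whereas $|\nabla u|$ and the balls $B_e(y,L)$ are Euclidean. The $L^2$ norm $\|\cdot\|$ refers to $m$ on the Riemannian side and to Lebesgue measure on the Euclidean side.

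Let $F(y)=y+\chi(y)$, with $\chi$ periodic of mean zero, be the map with harmonic components (see \cite{KS,Ver04}), and let $a^{ij}=\langle dF_i,dF_j\rangle$. The coefficients of $-\Delta_\infty$ are the $\M(a^{ij})$, and we choose linear coordinates in which $\M(a)=I$. The torus is flat if and only if $a\equiv I$. Summing over repeated indices, we have
\begin{equation}\label{chain}
\Delta(v\circ F)=-a^{ij}\,v_{ij}\circ F,\qquad a^{ij}-\delta^{ij}=\Delta\psi^{ij},
\end{equation}
where the $\psi^{ij}$ are smooth, periodic and of mean zero.

Polar coordinates are written $y=t\theta$, $dy=t^{n-1}dt\,d\theta$, with $\theta\in\partial K$. Call $\theta$ \emph{regular} if the stable norm is differentiable at $\theta$ and the line $\R\theta$ is dense, hence equidistributed, in $\T^n$. Almost every $\theta$ is regular. The gradient $c=c_\theta$ of the norm at such a point satisfies
\begin{equation}\label{tangent}
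c\cdot\theta=1,\qquad c\cdot y\le\st y,\qquad \st{t\theta+w}-t\to c\cdot w\quad(t\to\infty),
\end{equation}
locally uniformly in $w$. For $n=2$ we shall use two classical facts \cite{Hed,Ban88,Ban94}: the stable norm is strictly convex, and every nonzero $\gamma\in\Gamma$ is represented by a closed geodesic of length $\st\gamma$.

\subsection{Almost periodic functions}

A function on a half-line is \emph{asymptotically almost periodic} if it is the sum of a Bohr almost periodic function and of a function tending to zero. By a theorem of Fr\'echet (see \cite[Ch.~9]{Fin}), a bounded continuous $\phi$ on $[0,\infty)$ has this property if its translates $\phi(\cdot+t)$, $t\ge0$, form a totally bounded set for the uniform norm.

Let $\mathcal B$ be the set of bounded measurable functions with the approximation property of Theorem \ref{second}(a), and let $\Mean(f)=\lim Y^{-1}\int_1^Yf$. The set $\mathcal B$ is an algebra. By the Weierstrass theorem it contains every continuous function of finitely many of its elements.

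\begin{lemma}\label{integral}
If the functions $f_\theta\in\mathcal B$ are uniformly bounded and jointly measurable, then $f=\int_{\partial K}f_\theta\,d\theta$ belongs to $\mathcal B$.
\end{lemma}

\begin{proof}
By dominated convergence $\Mean(f\bar h)$ exists for every $h\in\mathcal B$, and then so does $\Mean|f|^2=\int\Mean(f\bar f_\theta)\,d\theta$. By Bessel's inequality $f$ has countably many nonzero Fourier coefficients $\Mean(fe^{-i\xi\rho})$. The partial sums $P_j$ of its Fourier series satisfy $\Mean|f-P_j|^2\le\Mean|f|^2$. Now $\Mean((f-P_j)\bar h)\to0$ for every trigonometric polynomial $h$, hence for every $h\in\mathcal B$. Therefore
$$\Mean|f-P_j|^2=\Mean\bigl((f-P_j)\bar f\bigr)=\int\Mean\bigl((f-P_j)\bar f_\theta\bigr)\,d\theta\to0.\qedhere$$
\end{proof}

\subsection{Proof of Theorem \ref{distance}}

Burago obtained \eqref{burago} by cutting a geodesic into a bounded number of arcs. We do the same, but we also keep track of where the arcs end. The cutting is done by a theorem of W.~Stromquist and D.~Woodall \cite{SW}: given $N$ nonatomic probability measures on an interval and $\alpha\in[0,1]$, some union of at most $N$ subintervals has measure $\alpha$ for each of them. Let $\sigma$ be a geodesic parametrised by arc length $\tau$. Apply this to the measures proportional to $d\tau$ and to $(M+\dot\sigma_i)\,d\tau$, with $M$ large. We get $n+1$ arcs, some perhaps constant, which together carry the fraction $\alpha$ of both the length and the displacement vector of $\sigma$.

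Put $\phi(t)=d(0,t\theta+w)-t$, a bounded function by \eqref{burago}. A \emph{system} is a list of $n+1$ rectifiable paths in $\T^n$. Its $t$-\emph{type} is the triple
$$(\text{list of endpoints},\ \text{total displacement}-t\theta,\ \text{total length}-t).$$
Let $X_t$ be the set of $t$-types of systems which lie in the compact set
$$(\T^n)^{2n+2}\times\{e\in\R^n:|e|\le|w|\}\times[-\sup|\phi|,\sup|\phi|].$$
Cut this compact set into finitely many cells of diameter at most $\eps$. Say that $t\sim t'$ if $X_t$ and $X_{t'}$ meet the same cells. There are finitely many classes.

Let $t\sim t'$ and $s>0$. Cut a minimising geodesic from $0$ to $(s+t)\theta+w$ with $\alpha=t/(s+t)$. The arcs form a system whose $t$-type is $(\ast,\alpha w,\alpha\phi(s+t))\in X_t$. Choose a system whose $t'$-type lies in the same cell. In the torus, replace each arc by the corresponding path of the new system, closing the gaps by segments of length at most $C\eps$. The new path lifts to a path from $0$ to a point within $C\eps$ of $(s+t')\theta+w$, and its length is at most $s+t'+\phi(s+t)+C\eps$. Thus $\phi(s+t')\le\phi(s+t)+C\eps$. Exchanging $t$ and $t'$, we see that translates in the same class are uniformly $C\eps$-close. Fr\'echet's theorem concludes.\qed

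\subsection{The two-dimensional case}

From now on $\phi_t(w)=d(0,t\theta+w)-t$. The next statement is close in spirit to V.~Bangert's study of Busemann functions \cite{Ban94}.

\begin{proposition}\label{two}
If $n=2$ and $\theta$ is regular, there is a continuous periodic function $v$ such that $\phi_t(w)=c\cdot w+v(t\theta+w)+o(1)$ as $t\to\infty$, locally uniformly in $w$.
\end{proposition}

\begin{proof}
Let $p_w(t)$ be the almost periodic part of $\phi_t(w)$. Both are Lipschitz in $w$, uniformly in $t$. Finitely many almost periodic functions have arbitrarily large common almost periods. So there are $t_j\to\infty$ and $\gamma_j\in\Gamma$ such that $t_j\theta-\gamma_j\to0$ and $p_w(\cdot+t_j)\to p_w$ uniformly for each $w$. Put $b(w)=p_w(0)=\lim\phi_{t_j}(w)$. Then
$$p_w(t)=\lim\phi_{t+t_j}(w)=b(w+t\theta)-t ,$$
and it suffices to prove that $v(w)=b(w)-c\cdot w$ is periodic.

Let $\gamma'\in\Gamma\setminus\{0\}$, and take a closed geodesic of length $\st{\gamma'}$ in this class. Its lifts stay at bounded distance from lines parallel to $\gamma'$, and $\theta$ is not parallel to $\gamma'$. For large $j$, a minimising geodesic from $0$ to $t_j\theta+w$ therefore meets one of these lifts. Inserting the loop at the meeting point and letting $j\to\infty$, we get $b(w+\gamma')\le b(w)+\st{\gamma'}$.

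Now fix $\gamma\in\Gamma$ and take $\gamma'=\gamma+\gamma_j$. The left side is $t_j+p_{w+\gamma}(t_j)+o(1)=t_j+b(w+\gamma)+o(1)$. By \eqref{tangent} the right side is $b(w)+t_j+c\cdot\gamma+o(1)$. Hence $v(w+\gamma)\le v(w)$ for all $w$ and $\gamma$, and $v$ is periodic.
\end{proof}

\section{Proof of Theorem \ref{rate}}\label{s:rate}

We transplant functions between the two geometries, in such a way that the energy does not increase at all.

\subsection{Transplantation}

Let $\zeta_0$ be a smooth even probability density with compact support, and let $\zeta=|D|^{-2}\,\zeta_0*\mathbf 1_D*\mathbf 1_D$. This is a double Steklov average, a familiar device in homogenisation \cite{ZP}. Poisson's formula gives $\sum_\gamma\zeta(z+\gamma)=1/|D|$ and $\sum_\gamma(z+\gamma)\zeta(z+\gamma)=0$. So for $h$ periodic and $p$ affine,
\begin{equation}\label{exact}
\int\zeta(F(y)-z)\,h(y)\,p(F(y))\,dm(y)=\M(h)\,p(z).
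\end{equation}
Define
$$Tu(y)=\int\zeta(F(y)-z)u(z)\,dz,\qquad T^*f(z)=\int\zeta(F(y)-z)f(y)\,dm(y).$$
The kernel is bounded, has integral $1$ in each variable, and vanishes for $|y-z|\ge\ell$, say. Let $O^\ell$ denote the Euclidean $\ell$-neighbourhood of $O$. Since $dTu=T(u_i)\,dF_i$, Jensen's inequality and \eqref{exact} with $h=a^{ij}$ give
\begin{equation}\label{jensen}
\E_O(Tu)\le\int_{O^\ell}|\nabla u|^2 .
\end{equation}
Poincar\'e's inequality bounds the variances:
\begin{equation}\label{variance}
0\le\bigl(T(u^2)-(Tu)^2\bigr)(y)\le C\!\int_{B_e(y,\ell)}\!|\nabla u|^2,\qquad
0\le\bigl(T^*(f^2)-(T^*f)^2\bigr)(z)\le C\E_{B_e(z,\ell)}(f).
\end{equation}
Put $G_if=T^*\langle df,dF_i\rangle$ and $P^{ij}f=T^*\bigl((a^{ij}-\delta^{ij})f\bigr)$. Then
\begin{equation}\label{flux}
\E(f,Tu)=\int Gf\cdot\nabla u,\qquad \nabla T^*f=Gf-\operatorname{div}Pf .
\end{equation}
The second identity is the equation $\Delta F_i=0$ tested against $f\,\zeta(F-z)$. By \eqref{exact}, the operators $G$, $P$ and $\nabla T^*$ kill constants. Moreover $PT$ kills affine functions, because $Tp=p\circ F$. Poincar\'e's inequality therefore gives
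\begin{equation}\label{local}
\bigl(|Gf|^2+|Pf|^2+|\nabla T^*f|^2\bigr)(z)\le C\E_{B_e(z,\ell)}(f),\qquad
|PTu(z)|^2\le C\int_{B_e(z,2\ell)}|\nabla^2u|^2 .
\end{equation}

\subsection{The Dirichlet problem}

The following comparison requires no regularity of the domain.

\begin{proposition}\label{compare}
There are constants $L$ and $C$ such that, for every bounded open set $O$ and every $k$,
$$\frac1{\lambda_k(O^L,\Delta)}\ge\frac1{\lambda_k(O,\Delta_\infty)}-C,\qquad
\frac1{\lambda_k(O^L,\Delta_\infty)}\ge\frac1{\lambda_k(O,\Delta)}-C .$$
\end{proposition}

\begin{proof}
By \eqref{jensen} and \eqref{variance}, $\E(Tu)\le\|\nabla u\|^2$ and $\|Tu\|^2\ge\|u\|^2-C\|\nabla u\|^2$. Let $\lambda=\lambda_k(O,\Delta_\infty)$; we may assume $1/\lambda>C$. On the span of the first $k$ eigenfunctions, extended by zero, $T$ is then injective and $\|Tu\|^2\ge(1/\lambda-C)\E(Tu)$. The min-max principle gives the first inequality.

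For the second, let $f\in H^1(\R^n)$, $u\in H^2(\R^n)$ and $h=f-Tu$. By \eqref{flux}, then \eqref{jensen} and \eqref{local},
\begin{align*}
2\int\nabla T^*f\cdot\nabla u-\E(f)&=\E(Tu)-\E(h)+2\int(P^{ij}Tu+P^{ij}h)\,u_{ij}\\
&\le\|\nabla u\|^2+C_1\|\nabla^2u\|^2 .
\end{align*}
We have $\hat\zeta_0(\xi)^2\le(1+c_0|\xi|^2)^{-1}$ for some $c_0>0$. Hence a suitable dilate $\zeta_1$ of $\zeta_0$ satisfies $\hat\zeta_1(\xi)^2(1+C_1|\xi|^2)\le1$. Put $Sf=\zeta_1*T^*f$ and take $u=\zeta_1*Sf$ above. The left side is $2\|\nabla Sf\|^2-\E(f)$, and the right side is at most $\|\nabla Sf\|^2$. Thus $\|\nabla Sf\|^2\le\E(f)$. The kernel of $S$ has the properties used for \eqref{variance}, so $\|Sf\|^2\ge\|f\|^2-C\E(f)$. We conclude as before.
\end{proof}

By \eqref{burago}, Proposition \ref{compare} and domain monotonicity,
$$\frac{(\rho-C)_+^2}{\lambda_k^\infty}-C\le\frac1{\lambda_k(\rho)}\le\frac{(\rho+C)^2}{\lambda_k^\infty}+C .$$
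Also $\lambda_k(\rho)\le C\lambda_k^\infty/\rho^2$, because $g$ is uniformly equivalent to the Euclidean metric. Subtracting $\rho^2/\lambda_k^\infty$ and multiplying by $\lambda_k(\rho)\lambda_k^\infty$, we obtain (a).

\subsection{The Neumann problem}

Let $O=B(\rho)$ and $\mu=\nu_k^\infty/\rho^2$. Then $\mu$ is small and $\rho^{-1}\le C\sqrt\mu$. Choose $A$ so that the sets $K_\pm=(\rho\pm A)K$ satisfy $K_-^\ell\subset O$ and $O^\ell\subset K_+$. Their $k$-th Neumann eigenvalues are $\mu_\pm=\mu+O(\mu^{3/2})$. The letter $\Sigma$ denotes a layer $\{|\st y-\rho|<C\}$, whose width may grow from line to line. Integration along rays gives, on $K_\pm$ or on $\R^n$,
\begin{equation}\label{trace}
\int_\Sigma v^2\le C\bigl(\rho^{-1}\|v\|^2+\|v\|\,\|\nabla v\|\bigr).
\end{equation}

\noindent\textbf{First step: the upper bound.} Let $u$ be a unit vector in the span of the first $k+1$ eigenfunctions of $K_+$. Then $\E_O(Tu)\le\mu_+$ by \eqref{jensen}. By \eqref{variance} and \eqref{trace},
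$$\int_O(Tu)^2dm\ge\int_{K_-}u^2-C\mu\ge1-C\sqrt\mu .$$
Hence $\nu_k(\rho)\le\mu+C\mu^{3/2}<2\mu$.

\medskip\noindent\textbf{Second step: the mass near the sphere.} Suppose $\int_Of^2dm=1$ and $\E_O(f)\le2\mu$. We claim that $\int_{O\cap\Sigma}f^2dm\le C\sqrt\mu$. Fix $L$ large, and let $(y_j)$ be a maximal $1$-separated subset of the sphere of radius $\rho-L$. Let $O_j\subset O$ be the union of the Riemannian balls of radius $L$ whose centres lie on that sphere, within distance $1$ of $y_j$. These sets cover $O\cap\Sigma$ with bounded overlap.

Join a point of $O_j$ by minimising geodesics to the centre of a ball containing it, and then to $y_j$. Along this path the distance to the complement of $O_j$ is at least a fixed fraction of the length travelled. So the $O_j$ are John domains with uniform constants and bounded diameters, and they satisfy a uniform Poincar\'e inequality \cite{Boj}. Thus $\int_{O_j}f^2\le C\int_{B_j}f^2+C\E_{O_j}(f)$, where $B_j\subset K_-$ is the unit ball about $y_j$. Summing over $j$ and applying \eqref{trace} on $K_-$ proves the claim. With \eqref{variance} it follows that $v=T^*f|_{K_-}$ satisfies $1-C\sqrt\mu\le\|v\|^2\le1$.

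\medskip\noindent\textbf{Third step: the lower bound.} Take a $(k+1)$-dimensional subspace of $H^1(O)$ on which the Rayleigh quotient is at most $2\mu$. It contains a unit vector $f$ for which $v$ is orthogonal to the first $k$ eigenfunctions of $K_-$. It suffices to show that $\E_O(f)\ge\mu-C\mu^{3/2}$.

Let $u$ be the solution of mean zero of the Neumann problem $\Delta_\infty u=\mu_-v$ in $K_-$. Then $\int_{K_-}|\nabla u|^2\le\mu_-\|v\|^2$. Since $K$ is convex, $\|\nabla^2u\|\le C\mu$ \cite[Ch.~3]{Gri}. Extend $u$ to $\R^n$ by rescaling an extension operator of $K$, so that $\|\nabla u\|\le C\sqrt\mu$ and $\|\nabla^2u\|\le C\mu$. By \eqref{trace} and \eqref{jensen},
$$\int_\Sigma|\nabla u|^2+\E_{O\cap\Sigma}(Tu)\le C\mu^{3/2},\qquad \E_O(Tu)\le\mu_-\|v\|^2+C\mu^{3/2}.$$
Extend the form $df$ by zero outside $O$ when computing $Gf$. Let $\eta$ be a cut-off function with bounded gradient, supported in $K_-$ and equal to $1$ on $K_-\setminus\Sigma$. Since $\mu_-\|v\|^2=\int_{K_-}\nabla v\cdot\nabla u$, the identities \eqref{flux} give
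$$\mu_-\|v\|^2-\E_O(f,Tu)=\int P^{ij}f\;\partial_j(\eta u_i)+\int_{K_-}(1-\eta)\nabla v\cdot\nabla u-\int(1-\eta)\,Gf\cdot\nabla u .$$
Put $h=f-Tu$. By \eqref{local} the right side is at most
$$C\mu^{3/2}+C\mu^{3/4}\E_{O\cap\Sigma}(f)^{1/2}\le C\mu^{3/2}+\tfrac12\E_O(h).$$
Therefore
$$\E_O(f)=2\E_O(f,Tu)-\E_O(Tu)+\E_O(h)\ge\mu_-\|v\|^2-C\mu^{3/2}\ge\mu-C\mu^{3/2},$$
which proves (b).\qed

\section{Proof of Theorem \ref{second}}\label{s:second}

We first express $R_k$ through a bounded harmonic function on the ball. We then show that near the sphere this function depends only on the nearby values of the distance, to which Theorem \ref{distance} applies.

\subsection{Reduction to a harmonic function}

Let $\lambda=\lambda_k^\infty$ and let $V\subset L^2(K)$ be its eigenspace. Constants may now depend on $u\in V$. As $K$ is convex, each $u\in V$ lies in $H^2(K)$ \cite[Ch.~3]{Gri}. It is also Lipschitz, the supporting hyperplanes providing barriers.

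Put $O=B(\rho)$, $r=\rho+A$ and $\delta(y)=r-\st y$. We fix $A$ so large that $\delta\ge2+2\sup\st\chi$ on $O$. For $u\in V$ let $U=r\,u(F/r)$, a smooth function on $\bar O$. Let $W$ be the harmonic function on $O$ such that $f=U-W$ lies in $H^1_0(O)$. We have $|U|\le C\delta$ and $|dU|\le C$. Hence $|W|\le C$ by \eqref{burago} and the maximum principle, and $\E(f)\le\E_O(U)\le Cr^n$. Define a quadratic form on $V$ by
$$q_\rho(u)=r^{1-n}\int_OW\,\Delta U\,dm .$$
The next lemma adapts the boundary corrector formula of \cite{MV} to our domains.

\begin{lemma}\label{reduction}
The numbers $R_j(\rho)+2A\lambda$, for the indices $j$ such that $\lambda_j^\infty=\lambda$, are the eigenvalues of $q_\rho$ up to $o(1)$.
\end{lemma}

\begin{proof}
Let $\Lambda=\lambda/r^2$. By \eqref{chain},
$$e:=\Delta U-\Lambda U=-r^{-1}(\Delta\psi^{ij})\,u_{ij}(F/r),\qquad \Delta f-\Lambda f=e+\Lambda W .$$
Let $u^*(z)$ be the supremum of $|\nabla^2u(z')|+(1-\st z)|\nabla^3u(z')|$ over $\st{z'-z}\le(1-\st z)/2$. The $u_{ij}$ solve the same equation as $u$, so interior estimates and $u\in H^2$ give $u^*\in L^2(K)$. Our choice of $A$ ensures that $|\nabla^2u(F/r)|+(\delta/r)|\nabla^3u(F/r)|\le u^*(y/r)$ on $O$. For $\varphi\in H^1_0(O)$, integrate by parts once and use Hardy's inequality $\|\varphi/\delta\|^2\le C\E(\varphi)$ in the convex set $rK$. This gives
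\begin{equation}\label{residual}
\Bigl|\int e\varphi\,dm\Bigr|\le Cr^{n/2-1}\,\|u^*\|_{L^2(r^{-1}\operatorname{supp}\varphi)}\,\E(\varphi)^{1/2}.
\end{equation}

We claim that $\int ef\,dm$ and $\int_OeW\,dm$ are $o(r^{n-1})$. Take $\vartheta\in C_c^\infty(K)$ with values in $[0,1]$, equal to $1$ on $(1-\eps)K$, with $|\nabla\vartheta|\le C/\eps$. Put $\vartheta_r=\vartheta(F/r)$. Since $|f|\le C\delta$, we have $\E((1-\vartheta_r)f)\le Cr^n$. By \eqref{residual} for the first term and $|e|\le Cr^{-1}u^*(y/r)$ for the second,
$$\Bigl|\int e(1-\vartheta_r)f\,dm\Bigr|+\Bigl|\int_Oe(1-\vartheta_r)W\,dm\Bigr|\le Cr^{n-1}\|u^*\|_{L^2(K\setminus(1-2\eps)K)} .$$
For fixed $\eps$, Caccioppoli's inequality gives $\E(\vartheta_rW)=O(r^{n-2})$, so $\int e\vartheta_rW\,dm=O(r^{n-2})$ by \eqref{residual}. Finally, by \eqref{chain},
$$\int e\vartheta_rU\,dm=-\int\psi^{ij}\Delta\bigl[(\vartheta uu_{ij})(F/r)\bigr]dm=O(r^{n-2}).$$
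The claim follows on letting $r\to\infty$ and then $\eps\to0$.

For the form $Q=\E-\Lambda\|\cdot\|^2$ we thus have
$$Q(f)=\int(e+\Lambda W)f\,dm=r^{n-1}\bigl(q_\rho(u)+o(1)\bigr),\qquad\|f\|^2=r^{n+2}\bigl(\|u\|^2+o(1)\bigr).$$
Moreover $|Q(f,\varphi)|\le Cr^{n/2-1}\E(\varphi)^{1/2}$ for all $\varphi\in H^1_0(O)$, by \eqref{residual} and Poincar\'e's inequality. Write $f=f_0+f_1$, where $f_0$ is the projection on the eigenfunctions of $O$ whose indices are those of the statement. For every other index, $|\lambda_j(\rho)-\Lambda|\ge\lambda_j(\rho)/C$ when $\rho$ is large, by Theorem \ref{rate}. Hence $\E(f_1)+r^{-2}\|f_1\|^2\le Cr^{n-2}$, and the last two displayed formulas hold for $f_0$ as well. So the eigenvalues of $q_\rho$ are, up to $o(1)$, the numbers $r^3(\lambda_j(\rho)-\Lambda)=R_j(\rho)+2A\lambda+o(1)$.
\end{proof}

\subsection{Localisation}

\begin{lemma}\label{barrier}
There are $\alpha>0$ and $C$ such that the following holds for all $L,L_0\ge1$. Let $\Omega=B_e(y_0,L)$, and let $H$ be a half-space at distance at most $L_0$ from $y_0$.
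\begin{itemize}
\item[(i)] If $0\le v\le M$ is subharmonic in $\Omega$ and vanishes on $H\cap\Omega$, then $v\le CM(L_0/L)^\alpha$ on $B_e(y_0,1)$.
\item[(ii)] Let $O'\ni y_0$ be open and disjoint from $H$. Let $v\in H^1(O'\cap\Omega)$ be harmonic, with $|v|\le M$ and $v\le\eps+p$ for some $\eps\ge0$ and $p\in H_0^1(O')$. Then $v(y_0)\le\eps+CM(L_0/L)^\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $M(t)$ be the supremum of $v$ on $B_e(y_0,t)$. For $t\ge2L_0$, $H$ fills a fixed fraction of this ball. The weak Harnack inequality \cite[Thm.~8.18]{GT}, applied to $M(4t)-v$, gives $M(t)\le(1-1/C)M(4t)$ for $2L_0\le t\le L/4$. Iteration yields (i).

In (ii) put $v_\eps=(v-\eps)^+$, and let $0\le\varphi\in C_c^\infty(\Omega)$. Since $0\le\varphi v_\eps\le\varphi p^+$, we have $\varphi v_\eps\in H_0^1(O'\cap\Omega)$. Test the equation with $\varphi\min(v_\eps/\tau,1)$ and let $\tau\to0$. This shows that $v_\eps$, extended by zero, is subharmonic in $\Omega$, and (i) applies.
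\end{proof}

The function $\N=(\zeta*\st\cdot)\circ F$ is smooth, with bounded derivatives, and $\N(y)=\st y+O(1)$. It is subharmonic by \eqref{chain}. Let $Z_\rho$ be harmonic in $B(\rho)$, with $Z_\rho-\N\in H_0^1(B(\rho))$. The maximum principle gives
\begin{equation}\label{monotone}
\N\le Z_\rho\le Z_{\rho'}\quad\text{and}\quad|Z_\rho-\rho|\le C\qquad\text{in }B(\rho),\text{ for }\rho\le\rho'.
\end{equation}
Put $s=\N-r$.

\begin{lemma}\label{blowup}
For almost every $\theta$ the limit $\kappa=\kappa_u(\theta)=\lim_{t\uparrow1}u(t\theta)/(t-1)$ exists. Moreover, as $\rho\to\infty$, at the points of $O$ within any fixed distance of $r\theta$ we have
$$s=c\cdot F-r+o(1)\ \text{in }C^2,\qquad U=\kappa s+o(1)\ \text{in }C^1,\qquad W=\kappa(Z_\rho-r)+o(1).$$
\end{lemma}

\begin{proof}
The limit exists almost everywhere because $u\in H^2$. Take $\theta$ regular as well. The first relation follows from \eqref{tangent}.

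Extend $u$ by zero. The functions $w\mapsto r\,u(\theta+w/r)$ are uniformly Lipschitz. Any of their limits vanishes on $\{c\cdot w\ge0\}$ and is $\Delta_\infty$-harmonic on $\{c\cdot w<0\}$. By odd reflection and Liouville's theorem it is a multiple of $c\cdot w$ there, and its value at $w=-\theta$ shows that the factor is $\kappa$. The convergence is locally $C^1$ in the open half-space, and $c\cdot F-r\le-1$ on $O$. This gives the second relation.

For the third, write
$$W-\kappa(Z_\rho-r)=(U-\kappa s)-f-\kappa(Z_\rho-\N).$$
The left side is harmonic and bounded, the last two terms lie in $H_0^1(O)$, and $O\subset\{c\cdot y<r\}$. Apply Lemma \ref{barrier}(ii) to the left side and to its opposite, then let $\rho\to\infty$ and $L\to\infty$.
\end{proof}

Let $\eta_0$ be smooth, equal to $1$ on $(-\infty,-A_1-1]$ and to $0$ on $[-A_1,\infty)$, and put $\eta=\eta_0(s)$. For a large fixed $A_1$ the support of $\eta$ lies well inside $O$, so $\int W\Delta(\eta U)\,dm=0$. In $O$ the function $1-\eta$ lives on a layer of bounded width. On this layer $\int|\Delta U|\,dm=o(r^{n-1})$, because $|\Delta U|\le Cr^{-1}u^*(y/r)$. Hence
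$$q_\rho(u)=r^{1-n}\int W\bigl(2\langle d\eta,dU\rangle-U\Delta\eta\bigr)dm+o(1).$$
The integrand is bounded and supported in the layer. In the polar coordinates $y=(r+t)\theta$, Lemma \ref{blowup} and dominated convergence give
\begin{equation}\label{formula}
q_\rho(u)=\int_{\partial K}\kappa_u(\theta)^2\,\beta(\theta,\rho)\,d\theta+o(1),\qquad
\beta(\theta,\rho)=\int h^{\theta,t}(\rho)\,\Theta^{\theta,t}\bigl((r+t)\theta\bigr)\,dt,
\end{equation}
where, with $\eta_1(s)=2\eta_0'(s)+s\eta_0''(s)$,
$$h^{\theta,t}(\rho)=Z_\rho\bigl((r+t)\theta\bigr)-r,\qquad\Theta^{\theta,t}=\eta_1(t+c\cdot\chi)\,|c\cdot dF|^2J .$$
The function $\Theta^{\theta,t}$ is continuous and periodic. It vanishes unless $|t+A_1|\le1+\sup\st\chi$, and only such $t$ are considered below. For them, $(r+t)\theta$ is as deep inside $O$ as we wish, provided $A_1$ is large.

\subsection{Proof of (a) and (b)}

\textbf{First step: smoothing.} We do not know that $h=h^{\theta,t}$ is continuous. However, by \eqref{monotone} and the interior gradient estimate, $h$ is bounded and $h(\rho)+C\rho$ is nondecreasing, uniformly in $\theta$ and $t$. For $0<\tau<1$ let $h_\tau(\rho)=\tau^{-1}\int_\rho^{\rho+\tau}h$, and define $\beta_\tau$ by \eqref{formula} with $h_\tau$ in place of $h$. Then, for all large $Y$,
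\begin{equation}\label{smooth}
\int_Y^{Y+1}|\beta(\theta,\rho)-\beta_\tau(\theta,\rho)|\,d\rho\le C\tau .
\end{equation}

\noindent\textbf{Second step: dependence on the local picture.} Fix a regular $\theta$. The pair $\omega(\rho)=(\rho\theta\bmod\Gamma,\phi_\rho)$ moves in a compact subset of $\T^n\times C(\R^n)$, where the second factor carries a metric of locally uniform convergence. Suppose that $\rho_j,\rho_j'\to\infty$ and that the distance between $\omega(\rho_j)$ and $\omega(\rho_j')$ tends to zero. We claim that
\begin{equation}\label{claim}
\limsup_j\bigl(h(\rho_j')-h(\rho_j+\eps)\bigr)\le C\eps\qquad(0<\eps<1).
\end{equation}

Choose $\gamma_j\in\Gamma$ with $(\rho_j'-\rho_j)\theta-\gamma_j\to0$. Put $y_j=(\rho_j+A+t)\theta$, $\Omega=B_e(y_j,L)$ and $O'=B(\rho_j')-\gamma_j$. For large $j$ the hypothesis gives $O'\cap\Omega\subset B(\rho_j+\eps)$. By \eqref{tangent}, $\N(\cdot+\gamma_j)-\rho_j'=\N-\rho_j+o(1)$ on $\Omega$. So the function
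$$v=\bigl(Z_{\rho_j'}(\cdot+\gamma_j)-\rho_j'\bigr)-\bigl(Z_{\rho_j+\eps}-\rho_j\bigr)$$
is harmonic on $O'\cap\Omega$, and by \eqref{monotone} it satisfies $|v|\le C$ and $v\le(Z_{\rho_j'}-\N)(\cdot+\gamma_j)+o(1)$ there. Lemma \ref{barrier}(ii) gives $v(y_j)\le o(1)+CL^{-\alpha}$. The interior gradient estimate and $L\to\infty$ yield \eqref{claim}.

The hypothesis is preserved when the same constant is added to $\rho_j$ and $\rho_j'$. We may thus integrate \eqref{claim}, using Fatou's lemma, and obtain it for $h_\tau$. Since $h_\tau$ is Lipschitz, letting $\eps\to0$ and exchanging the two sequences gives $h_\tau(\rho_j')-h_\tau(\rho_j)\to0$. It follows that $\beta_\tau(\theta,\rho_j')-\beta_\tau(\theta,\rho_j)\to0$.

So $\beta_\tau(\theta,\rho_j)$ converges whenever $\rho_j\to\infty$ and $\omega(\rho_j)$ converges, and the limit is a continuous function of $\lim\omega(\rho_j)$. Extending this function by Tietze's theorem, we find a continuous $\Phi$ such that
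\begin{equation}\label{state}
\beta_\tau(\theta,\rho)=\Phi(\omega(\rho))+o(1).
\end{equation}

\noindent\textbf{Third step: part (a).} By the Stone--Weierstrass theorem, $\Phi$ is a uniform limit of polynomials in the characters of $\T^n$ and in the evaluations $\phi\mapsto\phi(w)$. Theorem \ref{distance} and \eqref{state} then show that $\beta_\tau(\theta,\cdot)$ is asymptotically almost periodic. Hence $\beta(\theta,\cdot)\in\mathcal B$ by \eqref{smooth}. By \eqref{formula} and Lemma \ref{integral}, $\rho\mapsto q_\rho(u)$ is in $\mathcal B$ for each $u$. So are the matrix entries of $q_\rho$, and therefore its eigenvalues. Lemma \ref{reduction} gives (a).

\medskip\noindent\textbf{Fourth step: part (b).} Let $n=2$. By Proposition \ref{two}, \eqref{state} becomes $\beta_\tau(\theta,\rho)=\Phi_\theta(\rho\theta)+o(1)$, with $\Phi_\theta$ continuous on $\T^2$ and bounded uniformly in $\theta$. The Fourier coefficients $\hat\Phi_\theta(\xi)=\Mean(\beta_\tau(\theta,\rho)e^{-i\rho\xi\cdot\theta})$ are measurable in $\theta$. For $\xi\ne0$ the image of $d\theta$ under $\theta\mapsto\xi\cdot\theta$ is absolutely continuous, since $\partial K$ is a strictly convex curve. So $\int\kappa_u^2\,\hat\Phi_\theta(\xi)e^{i\rho\xi\cdot\theta}d\theta\to0$ by the Riemann--Lebesgue lemma.

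The Fej\'er sums of each $\Phi_\theta$ converge uniformly, and they are bounded uniformly in $\theta$. Hence $\int\kappa_u^2\beta_\tau\,d\theta$ has a limit as $\rho\to\infty$. Let $\tau\to0$ in \eqref{smooth} and use Lemma \ref{reduction}. We get $\int_Y^{Y+1}|R_k-\Mean(R_k)|\to0$. Finally $\lambda_k(\rho)$ is nonincreasing, so that
\begin{equation}\label{tauber}
R_k(\rho+\eps)\le R_k(\rho)+2\lambda_k^\infty\eps+o(1),\qquad\text{uniformly for }0\le\eps\le1 .
\end{equation}
Averaging \eqref{tauber} over short intervals on either side of $\rho$ shows that $R_k(\rho)\to\Mean(R_k)$.

\subsection{An oscillating example}

We prove (c). As in G.~Hedlund's example \cite{Hed}, disjoint closed lines will create a flat face of $K$. Thin layers of low conductivity, parallel to that face, will then make $R_1$ drop at each integer radius. Here $\Gamma=\Z^n$ and $y=(y',t)\in\R^{n-1}\times\R$, and we do not normalise $\Delta_\infty$.

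Let $\delta=1/100$. Take a smooth $1$-periodic function $J(t)\ge\delta$ of mean $1$, equal to $\delta$ on $[-\delta,\delta]$, and at least $1$ at distance more than $2\delta$ from $\Z$. Then $\alpha_1=(\int_0^1dt/J)^{-1}$ lies in $[1/5,1]$. Put $S=\eps J^{1/(n-1)}$, with $\eps$ so small that $2^n\sqrt n\max S<\delta$.

Let $N$ be a large integer. Since $n\ge3$, there are pairwise disjoint closed lines in $\T^n$ with directions $(Nv,1)$, $v\in\{\pm1\}^{n-1}$. Let $X:\T^n\to[-N,N]^{n-1}$ be smooth, equal to $Nv$ on the line of index $v$, and supported in thin tubes around the lines. Set
$$g=dt^2+S(t)^2\,|dy'-X\,dt|^2 .$$
Then $dm=J\,dy$ and $|df|^2=(\partial_tf+X\cdot\nabla'f)^2+S^{-2}|\nabla'f|^2$.

\medskip\noindent\textbf{The balls.} Let $\Pi_N=(-N,N)^{n-1}\times(-1,1)$. We have $|dt|=1$ and $|dy_i|\le N'=N+\max S^{-1}$, so $B(\rho)\subset\rho\Pi_{N'}$. Conversely, a point of $\rho\Pi_N$ can be written $\sum t_v(Nv,1)$ with $\sum|t_v|<\rho$. We reach it by following each line in turn, at the cost $|t_v|$, and by horizontal moves of total Euclidean length at most $2^n\sqrt n$. Thus $\rho\Pi_N\subset B(\rho+\delta)$. In particular $\Pi_N\subset K\subset\Pi_{N'}$.

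\medskip\noindent\textbf{The macroscopic eigenfunction.} When the tubes shrink with $N$ fixed, $X$ stays bounded and tends to zero in measure. So $\Delta_\infty$ tends to $-\alpha_1\partial_t^2-\alpha_2\sum_{i<n}\partial_i^2$, where $\alpha_2=\M(S^{-2})$ does not depend on $N$. For this operator the first eigenvalues of $\Pi_N$ and $\Pi_{N'}$ differ by $O(N^{-3})$, while the spectral gap of $\Pi_{N'}$ is at least $N^{-2}/C$.

Let $\varphi(y')$ be the function $\prod\cos(\pi y_i/2N)$ on $(-N,N)^{n-1}$, normalised in $L^2$ and extended by zero. Take $N$ large and then the tubes thin. By the preceding remarks $\lambda=\lambda_1^\infty$ lies in $[1/3,3]$, and the normalised first eigenfunction $u>0$ of $K$ is as close as we wish in $L^2$ to $\varphi(y')\cos(\pi t/2)$. So $\int u\varphi$ is close to $4/\pi>1$.

\medskip\noindent\textbf{The drop.} Let $\rho$ be a large integer, and let $f>0$ be the first eigenfunction of $B(\rho)$, with $\|f\|^2=\rho^n$. The proof of Lemma \ref{reduction} shows that $f(\rho\,\cdot)\to u$ in $L^2$. Let $\Xi(y)=\varphi(y'/\rho)\,l(t)$, where $l=1$ on $[-\rho,\rho]$ and $l$ decreases linearly to $0$ at $|t|=\rho+\delta$. Then $\Xi\in H_0^1(B(\rho+2\delta))$.

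The energy of $\Xi$ on $\{|t|>\rho\}$ is $(2+o(1))\rho^{n-1}$, because $J=\delta$ there. On $\{|t|<\rho\}$ it is at most $\bigl(C(\alpha_2+\M|X|^2)N^{-2}+o(1)\bigr)\rho^{n-2}$, and this constant is as small as we wish. For $Q=\E-\lambda_1(\rho)\|\cdot\|^2$ we therefore have
$$Q(f)=0,\qquad Q(f,\Xi)\le-\lambda\rho^{n-2},\qquad Q(\Xi)\le3\rho^{n-1}.$$
The test function $f+\lambda\Xi/(3\rho)$ gives $\lambda_1(\rho+2\delta)\le\lambda_1(\rho)-(\lambda^2/3+o(1))\rho^{-3}$. Combining this with \eqref{tauber}, which holds in every dimension, we get for $0\le\tau,\tau'\le\delta$
$$R_1(\rho+2\delta+\tau')-R_1(\rho-\tau)\le\lambda(8\delta-\lambda/3)+o(1).$$
Since $8\delta<1/9\le\lambda/3$, the right side stays below a negative constant. This proves (c).\qed

\section{Proof of Theorem \ref{sign}}\label{s:sign}

We return to a general torus and to the notation of \eqref{formula}, with $u>0$ the normalised first eigenfunction of $K$. It is even, and so is $\kappa$. Almost every point of $\partial K$ is touched by an inner ball (Alexandrov's theorem), so $\kappa\ne0$ almost everywhere by Hopf's lemma. On the boundary $\nabla u=\kappa c$, and Rellich's identity reads $\int\kappa^2|c|^2d\theta=2\lambda$.

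\subsection{The inequality}

Since $W$ is harmonic, $\int_O(U-W)\Delta U\,dm=\E_O(U)-\E_O(W)$. Also $|dU|^2-U\Delta U=-\frac12\Delta U^2$, and $\int|U\Delta U|\,dm=o(r^{n-1})$ on the layer. Splitting with $\eta$, we find
$$\int_OW\Delta U\,dm=\E_O(W)+\int_O\bigl(\tfrac12U^2\Delta\eta-(1-\eta)|dU|^2\bigr)dm+o(r^{n-1}).$$
Put $j_\theta=J\,|c\cdot dF|^2$ and $\Psi(s)=\eta_0(s)-1-\frac12s^2\eta_0''(s)$. By Lemma \ref{blowup},
$$q_\rho(u)=r^{1-n}\E_O(W)+\int_{\partial K}\kappa^2\int_0^\infty j_\theta(t\theta)\,\Psi\bigl(c\cdot F(t\theta)-r\bigr)\,\mathbf 1_{\{d(0,t\theta)<\rho\}}\,dt\,d\theta+o(1).$$
The function $\Psi$ is the derivative of $s\eta_0-s-\frac12s^2\eta_0'$, so $\int_{-\infty}^{s_0}\Psi=-s_0$ for $s_0\ge-A_1$. For fixed $y=t\theta$, the integral of $\Psi(c\cdot F(y)-r)$ over $\rho>d(0,y)$ is thus $d(0,y)-c\cdot F(y)+A$.

We now average over $\rho$. Only bounded values of $t-\rho$ contribute, so this amounts to averaging over $t$. The mean of $j_\theta(t\theta)$ is $|c|^2$ by equidistribution. By Rellich's identity the term in $A$ gives $2A\lambda$, which cancels that of Lemma \ref{reduction}. There remains
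\begin{equation}\label{mean}
\Mean(R_1)=\Mean\bigl(r^{1-n}\E_O(W)\bigr)+\int_{\partial K}\kappa^2\,I(\theta)\,d\theta,\qquad
I(\theta)=\Mean\Bigl(j_\theta(t\theta)\bigl(d(0,t\theta)-c\cdot F(t\theta)\bigr)\Bigr).
\end{equation}
Here $I(\theta)$ exists by Theorem \ref{distance}, and the mean of the energy exists because the other two means do.

Let $\sigma(y)=\inf_{\gamma\in\Gamma}\bigl(d(\gamma,y)+c\cdot\gamma\bigr)$. Since $d(0,\gamma)\ge\st\gamma\ge|c\cdot\gamma|$, we have $\sigma(0)=0$. The function $\sigma$ is $1$-Lipschitz, so $d(0,y)\ge|\sigma(y)|$. Moreover $\sigma-c\cdot F$ is periodic. As $c_{-\theta}=-c_\theta$, equidistribution gives
$$I(\pm\theta)\ge\pm\M\bigl(|c\cdot dF|^2(\sigma-c\cdot F)\bigr).$$
Hence $I(\theta)+I(-\theta)\ge0$. Since $\kappa$ is even, both terms of \eqref{mean} are nonnegative, which proves (a).

\subsection{The case of equality}

On a flat torus $R_1\equiv0$. Conversely, suppose that $\Mean(R_1)=0$ and that $K$ is strictly convex.

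\medskip\noindent\textbf{First step: a limit at infinity.} By \eqref{mean} there are $\rho_j\ge j^2$ such that $\int_{\rho_j-j}^{\rho_j+j}r^{1-n}\E_O(W)\,d\rho\le2^{-j}$. A given point lies in $B_e(\rho_j\theta,L)$ for a set of $\theta$ of measure $O(\rho_j^{1-n})$. By Fubini's theorem, almost every $\theta$ therefore has the following property. For almost every $\tau\in\R$ and every $L$, the energy on $O\cap B_e(\rho_j\theta,L)$ of the function $W$ attached to the radius $\rho_j+\tau$ tends to zero.

Fix such a $\theta$, for which Lemma \ref{blowup} holds and $\kappa\ne0$. We may also assume that $c\cdot\Gamma$ is dense in $\R$. Indeed this excludes countably many $c$, hence countably many $\theta$ by strict convexity.

Choose $\gamma_j\in\Gamma$ at bounded distance from $\rho_j\theta$. Along a subsequence, $d(0,\cdot+\gamma_j)-\rho_j$ converges locally uniformly to a $1$-Lipschitz function $b$, and $b-c\cdot F$ is bounded. From each point starts a ray along which $b$ decreases at unit speed. Consequently $|db|=1$ wherever $b$ is differentiable. Also each set $\{b<\tau\}$ is connected, since these rays lead into a half-space contained in it.

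\medskip\noindent\textbf{Second step: $b$ is a function of $c\cdot F$.} Take $\tau$ as above, such that $\{b=\tau\}$ is a null set. Consider $(U-W)/\kappa$ for the radius $\rho_j+\tau$, extended by zero and translated by $\gamma_j$. These functions are locally uniformly bounded. By Lemma \ref{blowup} their differentials converge in $L^2_{\rm loc}$ to $\mathbf 1_{\{b<\tau\}}\,c\cdot dF$. Any limit $p$ is therefore Lipschitz, vanishes on $\{b>\tau\}$, and equals $c\cdot F-l$ on $\{b<\tau\}$ for some constant $l$. By continuity $p$ takes one of these two values at every point.

The functions $p^+$ and $(c\cdot F-l-p)^-$ are harmonic where they are positive, hence subharmonic. They are bounded and supported in a slab. By Lemma \ref{barrier}(i) with $L\to\infty$, they vanish. So $c\cdot F\ge l$ on $\{b>\tau\}$, and $c\cdot F<l$ on $\{b<\tau\}$ by the strong maximum principle. This holds for almost every $\tau$. Hence $b(y)<b(y')$ implies $c\cdot F(y)<c\cdot F(y')$, and $b=\Phi(c\cdot F)$ with $\Phi$ nondecreasing.

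\medskip\noindent\textbf{Third step: conclusion.} Whenever $\Phi$ is differentiable at $c\cdot F(y)$, we have $\Phi'(c\cdot F(y))\,|c\cdot dF(y)|=1$. So $\Phi'$ admits the dense group of periods $c\cdot\Gamma$, and is almost everywhere constant. The harmonic function $c\cdot F$ is constant on no open set, so these points $y$ are dense and $|c\cdot dF|$ is constant. The constant is at most $1$, as one sees along a gradient line from $c\cdot(F(y)-F(y'))\le d(y,y')+C$. It is at least $1$ because $c\cdot F(t\theta)=d(0,t\theta)+O(1)$.

Thus $|c_\theta\cdot dF|\equiv1$ for almost every $\theta$. Fix such a $\theta$ and a point $y$, and let $z=a(y)c_\theta$. For almost every $\theta'$,
$$c_{\theta'}\cdot z=\langle c_{\theta'}\cdot dF,c_\theta\cdot dF\rangle(y)\le1 ,$$
so $z\in\bar K$. Since $c_\theta\cdot z=1$, strict convexity forces $z=\theta$. These $c_\theta$ span $\R^n$, so $a(y)$ does not depend on $y$. Hence $a\equiv I$ and the torus is flat.\qed

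\section{Sharpness of Theorem \ref{rate}(a)}\label{s:sharp}

\subsection{The term $\lambda_k^\infty/\rho$}

Choose the metric so that some embedded ball of $\T^n$ has a boundary of intrinsic diameter at most $1$, and contains a point $x$ at distance $2$ from that boundary. Lift this ball, and let $x'$ lie on its boundary. Outside the ball we have $d(x,\cdot)\ge d(x',\cdot)+1$. For large $\rho$, the ball of radius $\rho$ about $x$ thus lies in the ball of radius $\rho-1$ about $x'$. Indicating the centre by a superscript, we get for every $k$
$$R_k^x(\rho)\ge R_k^{x'}(\rho-1)+2\lambda_k^\infty+o(1).$$
So for this one metric and every $k$, $\limsup|R_k|\ge\lambda_k^\infty$ at one of the two centres.

\subsection{The term $(\lambda_k^\infty)^2/\rho^2$}

This term is present on every non-flat torus. It comes from the fourth order term of the first Bloch eigenvalue, whose sign is known from \cite{COV}.

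\begin{proposition}
If $g$ is not flat, there is $c_0>0$ such that the following holds for all small $t>0$. If $k=k(\rho)$ and $\lambda_k^\infty/\rho^2\to t$, then $\rho^2\lambda_k(\rho)\le\lambda_k^\infty-c_0(\lambda_k^\infty)^2/\rho^2$ for large $\rho$.
\end{proposition}

\begin{proof}
Let $\lambda(\xi)$ be the lowest eigenvalue of $\Delta$ on functions satisfying $f(y+\gamma)=e^{i\xi\cdot\gamma}f(y)$. Put $\psi_\xi=\psi^{ij}\xi_i\xi_j$. The test function $e^{i\xi\cdot F}(1-\psi_\xi)$ and \eqref{chain} give
$$\lambda(\xi)\le\M\bigl(|\xi\cdot dF|^2(1-\psi_\xi)^2+|d\psi_\xi|^2\bigr)=|\xi|^2-\M|d\psi_\xi|^2+O(|\xi|^6).$$
The quartic form $\M|d\psi_\xi|^2$ is nonnegative, and it is nonzero since $a\not\equiv I$. Let $\omega_n$ be the volume of the Euclidean unit ball. For small $E$, the set $\{\lambda(\xi)<E\}$ in the Brillouin zone thus has measure at least $\omega_nE^{n/2}(1+c_1E)$, with $c_1>0$. The integrated density of states counts Dirichlet eigenvalues per unit volume, and is at least $(2\pi)^{-n}$ times this measure \cite{Shu}. That is,
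$$\liminf_{\rho\to\infty}\frac{\#\{j:\lambda_j(\rho)<E\}}{|\rho K|}\ge(2\pi)^{-n}\omega_nE^{n/2}(1+c_1E).$$
On the other hand, Weyl's law for $K$ gives $k/|\rho K|\to(2\pi)^{-n}\omega_nt^{n/2}$. For $c_0$ small, it follows that $\lambda_k(\rho)<t-2c_0t^2$ when $\rho$ is large.
\end{proof}

\end{document}
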